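\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\s{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\BA{\mathbf A}
\newcommand\BF{\mathbf F}
\newcommand\BK{\mathbf K}
\newcommand\BN{\mathbf N}
\newcommand\BQ{\mathbf Q}
\newcommand\BU{\mathbf U}
\newcommand\BV{\mathbf V}
\newcommand\BZ{\mathbf Z}
\newcommand\bB{\mathbf B}
\newcommand\CB{\mathcal B}
\newcommand\CL{\mathcal L}
\newcommand\ul{\underline}
\newcommand\wt{\widetilde}
\newcommand\weit{\operatorname{wt}}
\newcommand\isom{\xrightarrow{\ \sim\ }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para[1]{\par\medskip\stepcounter{thm}\textbf{#1}\ }
\newcommand\rem[1]{\par\medskip\noindent\stepcounter{thm}\textbf{Remark #1}\ }
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Non-admissible diagram automorphisms]
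{Diagram automorphisms and canonical bases:\\
a short proof in the non-admissible case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be a diagram automorphism of a Cartan datum $X$, of order a power
of a prime $p$. Reducing the $\s$-fixed part of $\BU_q^-$ modulo $p$ and
modulo orbit sums gives an algebra $\BV_q$. For non-admissible $\s$ in
finite and affine types, Ma, Shoji and Zhou proved that $\BV_q$ is the
reduction modulo $p$ of the folded algebra $\ul\BU_q^-$ and that the
canonical bases correspond, leaving open three cases of small rank.
We give a short proof which needs no PBW-bases, no verification of Serre
relations and no classification. It works for any $X$ provided that each
$\s$-orbit is of finite type, and so it also settles the three open cases.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

Let $X$ be a Cartan datum with vertex set $I$, let $\BU_q^-$ be the negative
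part of its quantum group, and let $\bB$ be the canonical basis. A diagram
automorphism $\s$ of $X$ permutes $\bB$. If each $\s$-orbit in $I$ spans a
subdiagram of finite type, the orbits are the vertices of a Cartan datum
$\ul X$, which has its own algebra $\ul\BU_q^-$ and canonical basis $\ul\bB$.
One calls $\s$ admissible if no two vertices in an orbit are joined. For
symmetric $X$ and admissible $\s$, Lusztig [L1] identified $\ul\bB$ with the
set $\bB^\s$ of fixed elements. Shoji and Zhou [SZ1, SZ2] found an algebra
isomorphism behind this bijection in finite and affine types. When the order
of $\s$ is a power of a prime $p$, they form a quotient $\BV_q$ of the fixed
point algebra modulo $p$, and construct an isomorphism $\Phi$ from the
reduction of $\ul\BU_q^-$ onto $\BV_q$. This was extended to Kac--Moody type,
still for admissible $\s$, in [MSZ1].

For non-admissible $\s$, a bijection was obtained by Lusztig [L2] in finite
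type, and by Naito and Sagaki [NS] at the level of crystals. The isomorphism
$\Phi$, and its compatibility with canonical bases, is the main result of Ma,
Shoji and Zhou [MSZ2]. They treat finite and affine types, except when
$\ul X$ is $A_1^{(1)}$ or $A_2^{(2)}$. Their proof checks the relations of
$\ul\BU_q^-$ by expansions in types $A_2$ and $A_4$. For surjectivity they
build modified PBW-bases, which in affine type requires a case by case study
of root systems and the theory of convex orders.

In this paper we prove the theorem for arbitrary $X$ (Theorem 2.5), in three
steps. First, the coproduct and the bilinear form of $\BU_q^-$ pass to
$\BV_q$, by counting orbits. Second, for any $S \subset I$, the canonical
basis factors up to higher terms into an element supported on $S$ and an
element which is highest with respect to $S$ (Proposition 2.7). Taking for $S$
an orbit, we see that $\BV_q$ has the expected generators. Third, we compare
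$(X,\s)$ with $(\ul X, \mathrm{id})$. In the two resulting algebras the
monomials in the generators have proportional Gram matrices, so they satisfy
the same relations. The two bases obey the same recursion, so they agree.

The algebra $\BV_q$ and its generators are those of [SZ1, MSZ2]. The first step
is an instance of the Brauer construction for permutation modules [B]; see also
[TV]. The bilinear form was used in [SZ2, MSZ1, MSZ2] to prove that $\Phi$ is
injective. Here it also gives the existence of $\Phi$, in the spirit of
Lusztig's definition of $\BU_q^-$ as a free algebra modulo a radical.
Proposition 2.7 is [L1, 14.3.2] when $|S| = 1$, and for $S$ of finite type it
is close to Kimura's factorization of the dual canonical basis [K]. We prove
it directly, by the sum of squares argument of [L1, 14.2]. Its consequence,
Lemma 2.9, replaces [MSZ2, Propositions 6.17 and 6.20]. The final comparison of
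bases is a version modulo $p$ of the uniqueness argument in [MSZ1, Lemma 1.13].

The only results we assume are the textbook facts listed in 1.1 and 1.2, for
both $X$ and $\ul X$. In particular the existence of $\ul\bB$ is an input,
whereas one aim of [SZ1, SZ2, MSZ1] was to construct it. We do not discuss the
supplementary description of the bijection in PBW coordinates given in [MSZ2].

\section{Diagram automorphisms}

\para{1.1.}
Let $X = (I, (\ ,\ ))$ be a Cartan datum with simple roots $\al_i$. Thus
$d_i = (\al_i,\al_i)/2 \in \BZ_{>0}$, and $(\al_i,\al_j) \in d_i\BZ_{\le 0}$
for $i \ne j$. The $\BQ(q)$-algebra $\BU_q^-$ is generated by elements $f_i$
of weight $-\al_i$. For homogeneous $x$, we write $\weit x$ for its weight and
$|x|$ for its total degree in the $f_i$. For $S \subset I$, the subalgebra
$\BU_S$ generated by the $f_j$ $(j \in S)$ is a sum of weight spaces of
$\BU_q^-$.

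Put $[n]_d = (q^{dn} - q^{-dn})/(q^d - q^{-d})$ and
$[n]_d^! = [1]_d\cdots[n]_d$. Let $\BA = \BZ[q,q^{-1}]$, and let
${}_{\BA}\BU_q^-$ be the $\BA$-subalgebra generated by the elements
$f_i^{(n)} = f_i^n/[n]^!_{d_i}$. The bar involution is the ring automorphism
which fixes the $f_i$ and sends $q$ to $q^{-1}$.

We recall the following from [L1, 1.2 and 1.4], where $v = q^{-1}$. Give
$\BU_q^-\otimes\BU_q^-$ the twisted product
$(x\otimes y)(x'\otimes y') = q^{-(\weit y,\weit x')}xx'\otimes yy'$.
There is an algebra homomorphism $r:\BU_q^- \to \BU_q^-\otimes\BU_q^-$ with
\begin{equation*}
\tag{1.1.1}
r(f_i^{(n)}) = \sum_{k+l=n} q^{-d_ikl}f_i^{(k)}\otimes f_i^{(l)}.
\end{equation*}
There is a non-degenerate symmetric bilinear form on $\BU_q^-$, for which
distinct weight spaces are orthogonal, such that $(1,1) = 1$,
$(f_i,f_i) = (1-q^{2d_i})^{-1}$ and
\begin{equation*}
\tag{1.1.2}
(xy, z) = (x\otimes y, r(z)).
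\end{equation*}
On the right, $(x\otimes y, x'\otimes y')$ means $(x,x')(y,y')$.

\para{1.2.}
The canonical basis $\bB$ has the following properties; see
[L1, 14.2.3, 14.3.2, 14.4.2, 14.4.3 and 14.5].

\medskip\noindent
(B1) $\bB$ is an $\BA$-basis of ${}_{\BA}\BU_q^-$ which contains $1$ and
consists of homogeneous bar-invariant elements. It is almost orthonormal, that
is, $(b,b') \in \delta_{b,b'} + q\BZ[[q]]$.

\smallskip\noindent
(B2) For each $i \in I$, the space $f_i\BU_q^-$ is spanned by a subset of $\bB$.

\smallskip\noindent
(B3) Diagram automorphisms permute $\bB$. The set $\bB_S = \bB\cap\BU_S$ is the
canonical basis for the subdatum $S$. It consists of the products $\prod_C b_C$,
where $C$ runs over the connected components of $S$ and $b_C \in \bB_C$.

\smallskip\noindent
(B4) If $C = \{i\}$, then $\bB_C = \{f_i^{(a)} \mid a \in \BN\}$. If
$C = \{i,j\}$ is of type $A_2$, the elements of $\bB_C$ of weight
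$-m(\al_i+\al_j)$ are the $m+1$ distinct elements
\begin{equation*}
f_i^{(k)}f_j^{(m)}f_i^{(l)} = f_j^{(l)}f_i^{(m)}f_j^{(k)} \qquad (k+l=m).
\end{equation*}

\para{1.3.}
Let $\s$ be a diagram automorphism, that is, a permutation of $I$ preserving
the form. It acts on $\BU_q^-$ by $f_i \mapsto f_{\s(i)}$, compatibly with
$r$ and the bilinear form. Let $\ul I$ be the set of its orbits. We assume
throughout that the order of $\s$ is a power of a prime $p$ (possibly $p^0$),
and that

\medskip\noindent
(1.3.1) each connected component of each $\eta \in \ul I$ is of type $A_1$
or $A_2$.

\medskip\noindent
This is the linking condition of [FSS]. The components of $\eta$ are permuted
transitively by $\s$, so they have a common size $\delta_\eta \in \{1,2\}$.
Put $\be_\eta = \delta_\eta\sum_{i\in\eta}\al_i$. For $i \in \eta$ we have
$(\al_i,\be_\eta) = 2d_i$ and
$(\be_\eta,\be_{\eta'}) = \delta_\eta|\eta|(\al_i,\be_{\eta'})$. Hence
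\begin{equation*}
d_\eta := (\be_\eta,\be_\eta)/2 = \delta_\eta|\eta|d_i, \qquad
(\be_\eta,\be_{\eta'}) \in d_\eta\BZ_{\le 0} \quad (\eta \ne \eta').
\end{equation*}
So the $\be_\eta$ are the simple roots of a Cartan datum $\ul X$ with vertex
set $\ul I$. For simply-laced $X$ it is the datum of [MSZ2, (1.6.1)]. Objects
attached to $\ul X$ are underlined, as in $\ul\BU_q^-$, $\ul f_\eta^{(a)}$
and $\ul\bB$.

\rem{1.4.}
Condition (1.3.1) says exactly that each orbit is of finite type, since a
connected Dynkin diagram of finite type with a transitive automorphism group
is $A_1$ or $A_2$. For irreducible $X$ of finite or affine type, it therefore
fails only when $\s$ is a transitive rotation of a diagram $A_{n-1}^{(1)}$.
That case is excluded in [MSZ2] as well, because the theorem is false there
[MSZ2, Remark 1.9]. In all the other non-admissible cases of [MSZ2, 1.7], the
order of $\s$ is $2$ or $4$.

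\para{1.5.}
Put $\BF = \BZ/p\BZ$, $\BA' = \BF[q,q^{-1}]$ and
${}_{\BA'}\BU_q^- = \BA'\otimes_{\BA}{}_{\BA}\BU_q^-$. Let
${}_{\BA'}\BU_q^{-,\s}$ be its subalgebra of $\s$-fixed elements. The sums over
the $\s$-orbits in $\bB$ form a basis of it, so it is also the reduction modulo
$p$ of the fixed subalgebra of ${}_{\BA}\BU_q^-$. For
$x \in {}_{\BA'}\BU_q^-$, let $O(x)$ be the sum of the distinct elements
$\s^i(x)$. Let $J$ be the $\BA'$-span of the $O(x)$ with $\s(x) \ne x$.

If $\s(x) \ne x$, the size $k$ of its orbit is divisible by $p$. Hence for
fixed $y$, no element of $\bB^\s$ occurs in
$yO(x) = \sum_{0\le i<k}\s^i(yx)$, nor in $O(x)y$. Conversely, a fixed element
in which no element of $\bB^\s$ occurs is a combination of the $O(b)$,
$b \in \bB \setminus \bB^\s$. So $J$ consists exactly of these fixed elements,
and it is a two-sided ideal. Put
\begin{equation*}
\BV_q = {}_{\BA'}\BU_q^{-,\s}/J,
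\end{equation*}
and let $\pi$ be the projection onto $\BV_q$. Then $\BV_q$ is graded by weight
and has the $\BA'$-basis $\CB = \pi(\bB^\s)$. To compute $\pi(x)$, one expands
$x$ in $\bB$ and discards the terms outside $\bB^\s$.

\section{The algebra $\BV_q$}

\para{2.1.}
Put $\BK = \BF((q))$ and $\BV = \BK\otimes_{\BA'}\BV_q$. For $x,y \in \bB$,
write
\begin{equation*}
xy = \sum_{b\in\bB} m_{xy}^b\, b, \qquad
r(x) = \sum_{x',x''\in\bB} r_x^{x'x''}x'\otimes x''.
\end{equation*}
The quantities $m_{xy}^b$, $r_x^{x'x''}$ and $(x,y)$ lie in $\BZ((q))$, and
they do not change when $\s$ is applied to all indices. Reduce them modulo $p$,
and keep those whose indices all lie in $\bB^\s$. By 1.5, the first family
gives the product of $\BV$ in the basis $\CB$. We use the second to define a
linear map $r:\BV\to\BV\otimes\BV$, and the third to define a symmetric
bilinear form on $\BV$. Then $\CB$ is almost orthonormal, in the sense that
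$(b,b') \in \delta_{b,b'} + q\BF[[q]]$. In particular the form is
non-degenerate on each weight space.

\begin{lem} % 2.2
The map $r:\BV\to\BV\otimes\BV$ is an algebra homomorphism for the twisted
product, and {\rm (1.1.2)} holds in $\BV$.
\end{lem}

\begin{proof}
For $\BU_q^-$ the two assertions read
\begin{align*}
\sum_b m_{xy}^b r_b^{zw}
 &= \sum_{x',x'',y',y''} q^{-(\weit x'',\weit y')}
    r_x^{x'x''}r_y^{y'y''}m_{x'y'}^z m_{x''y''}^w, \\
\sum_b m_{xy}^b (b,z) &= \sum_{z',z''} r_z^{z'z''}(x,z')(y,z'').
\end{align*}
Take $x,y,z,w \in \bB^\s$. In each of these finite sums, $\s$ permutes the
tuples of summation indices without changing the summand. A non-trivial orbit
has size divisible by $p$. So modulo $p$ we may sum over $\bB^\s$ alone, which
gives the assertions for $\BV$.
\end{proof}

\para{2.3.}
Let $\eta \in \ul I$ and $a \in \BN$. For a component $C$ of $\eta$, put
\begin{equation*}
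f_C^{(a)} = \begin{cases}
   f_i^{(a)} &\text{if } C = \{i\}, \\
   f_i^{(a)}f_j^{(2a)}f_i^{(a)} = f_j^{(a)}f_i^{(2a)}f_j^{(a)}
             &\text{if } C = \{i,j\}.
\end{cases}
\end{equation*}
By (B3) and (B4), $\wt f_\eta^{(a)} = \prod_C f_C^{(a)}$ is an element of
$\bB^\s$, of weight $-a\be_\eta$. Put
$g_\eta^{(a)} = \pi(\wt f_\eta^{(a)})$ and $g_\eta = g_\eta^{(1)}$.

\begin{prop} % 2.4
The $\s$-fixed elements of $\bB_\eta$ are the $\wt f_\eta^{(a)}$,
$a \in \BN$. Moreover
\begin{equation*}
r(g_\eta) = g_\eta\otimes 1 + 1\otimes g_\eta, \qquad
g_\eta^a = [a]^!_{d_\eta}\,g_\eta^{(a)}.
\end{equation*}
\end{prop}

\begin{proof}
Let $\prod_C b_C \in \bB_\eta$ be fixed. If $C = \{i,j\}$, some power of $\s$
interchanges $i$ and $j$, and it fixes $b_C$. So $b_C$ is one of the elements
displayed in (B4). The interchange of $i$ and $j$ swaps $k$ and $l$, whence
$k = l$. Thus for either type of component, $b_C = f_C^{(a)}$ for some $a$. By
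transitivity $a$ does not depend on $C$. This proves the first assertion.

The part of $\BV_q$ with weights supported on $\eta$ therefore has the basis
$\{g_\eta^{(a)}\}$. The formula for $r(g_\eta)$ follows by considering weights.
It also follows that $g_\eta^a = c_ag_\eta^{(a)}$ with $c_a \in \BA'$
bar-invariant.

For $a \ge 1$, the coefficient of $f_C^{(1)}\otimes f_C^{(a-1)}$ in
$r(f_C^{(a)})$, with respect to $\bB\otimes\bB$, is a power of $q$. For
$C = \{i\}$ this is (1.1.1). For $C = \{i,j\}$, (1.1.1) shows that the part of
$r(f_C^{(a)})$ whose first factor has weight $-2(\al_i+\al_j)$ is
\begin{equation*}
\sum_{k+l=2,\ \ 0\le k,l\le a} q^{e_k}\,
 f_i^{(k)}f_j^{(2)}f_i^{(l)}\otimes f_i^{(a-k)}f_j^{(2a-2)}f_i^{(a-l)}
\qquad (e_k \in \BZ).
\end{equation*}
By (B4) these tensors are distinct elements of $\bB\otimes\bB$, and the one in
question is given by $k = l = 1$.

Multiplying over $C$, we see that the coefficient of
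$g_\eta\otimes g_\eta^{(a-1)}$ in $r(g_\eta^{(a)})$ is a power of $q$. By Lemma
2.2, its coefficient in $r(g_\eta^a) = (g_\eta\otimes 1 + 1\otimes g_\eta)^a$ is
$q^{-d_\eta(a-1)}[a]_{d_\eta}c_{a-1}$. By induction,
$c_a = q^e[a]^!_{d_\eta}$ for some $e \in \BZ$. Since $c_a$ and
$[a]^!_{d_\eta} \ne 0$ are bar-invariant, $e = 0$.
\end{proof}

We can now state the main result.

\begin{thm} % 2.5
Let $X$ be a Cartan datum, and let $\s$ be a diagram automorphism whose order
is a power of $p$ and which satisfies {\rm (1.3.1)}.
\begin{enumerate}
\item There is an isomorphism of $\BA'$-algebras
$\Phi:{}_{\BA'}\ul\BU_q^- \isom \BV_q$ such that
$\Phi(\ul f_\eta^{(a)}) = g_\eta^{(a)}$ for all $\eta \in \ul I$, $a \in \BN$.
\item There is a unique bijection $\bB^\s \isom \ul\bB$, $b \mapsto \ul b$,
such that $\Phi(\ul b) = \pm\pi(b)$. It extends by $-b \mapsto -\ul b$ to the
signed bases $\bB^\s\sqcup-\bB^\s$ and $\ul\bB\sqcup-\ul\bB$.
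\end{enumerate}
\end{thm}

\rem{2.6.}
If $\s$ is not admissible, some power of $\s$ interchanges two vertices, so
$p = 2$ and the sign in (ii) disappears. By Remark 1.4, (i) contains
[MSZ2, Theorem 2.6]. The bijection in (ii) is determined by $\Phi$ and $\pi$,
so it is the one in [MSZ2, Theorems 3.7 and 6.26]. The theorem also covers the
pairs $(X,\ul X) = (D_5^{(1)},A_1^{(1)})$, $(A_2^{(1)},A_2^{(2)})$ and
$(A_3^{(1)},A_1^{(1)})$ left open in [MSZ2, Remark 2.7].

\medskip
The proof rests on a property of $\bB$ which does not involve $\s$. Let
$S \subset I$. For $n \ge 0$, let $F^n$ be the $\BQ(q)$-span of the products
$xy$, where $x \in \BU_S$ is homogeneous of degree $n$ and $y \in \BU_q^-$.
Then $\BU_q^- = F^0 \supset F^1 \supset \cdots$, and in any given weight $F^n$
vanishes for large $n$. Put $\bB^S = \bB\setminus F^1$.

\begin{prop} % 2.7
Each $F^n$ is spanned by $\bB\cap F^n$. There is a bijection
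$\bB_S\times\bB^S \to \bB$, $(u,v) \mapsto u\circ v$, such that for $|u| = n$,
\begin{equation*}
\tag{2.7.1}
u\circ v \in F^n\setminus F^{n+1}, \qquad
uv \equiv \pm\, u\circ v \mod F^{n+1}.
\end{equation*}
\end{prop}

\para{2.8.}
We postpone the proof of Proposition 2.7 to Section 3, and deduce the theorem
from it. For $\eta \in \ul I$ and a non-zero homogeneous $x \in \BV$, let
$\ve_\eta(x)$ be the largest $n$ such that $x \in g_\eta^n\BV$. This
definition does not refer to a basis.

\begin{lem} % 2.9
\begin{enumerate}
\item For each $\eta \in \ul I$ and $n \ge 0$, there is a bijection
$v \mapsto b$ from $\{v \in \CB \mid \ve_\eta(v) = 0\}$ onto
$\{b \in \CB \mid \ve_\eta(b) = n\}$ such that
\begin{equation*}
g_\eta^{(n)}v = \pm b + \sum_{y\in\CB,\ \ve_\eta(y)>n} c_y\,y,
\end{equation*}
where the $c_y$ are bar-invariant elements of $\BA'$.
\item If $b \in \CB$ and $b \ne 1$, then $\ve_\eta(b) > 0$ for some $\eta$.
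Hence the $g_\eta$ generate $\BV$ as a $\BK$-algebra.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition 2.7 with $S = \eta$. The conditions (2.7.1) determine
$u\circ v$, and $\s$ preserves $F^n$, $\bB_\eta$ and $\bB^\eta$. So
$\s(u\circ v) = \s(u)\circ\s(v)$. By Proposition 2.4, $\CB$ therefore consists
of the distinct elements $b(n,v) = \pi(\wt f_\eta^{(n)}\circ v)$, where
$n \in \BN$ and $v \in \bB^\eta\cap\bB^\s$. Here $b(0,v) = \pi(v)$. Expand
$\wt f_\eta^{(n)}v$ in $\bB$ and apply $\pi$. By (2.7.1) and (B1),
\begin{equation*}
g_\eta^{(n)}b(0,v) = \pm b(n,v) + \sum_{m>n,\ v'} c_{m,v'}\,b(m,v'),
\end{equation*}
with $c_{m,v'} \in \BA'$ bar-invariant. These relations are triangular in each
weight space. Hence the $b(m,v)$ with $m \ge n$ and the $g_\eta^{(m)}b(0,v)$
with $m \ge n$ span the same subspace $\BV^n$. We have $\BV^0 = \BV$, and
$g_\eta^ng_\eta^{(m)}$ is a non-zero multiple of $g_\eta^{(n+m)}$ by
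Proposition 2.4. Thus $\BV^n = g_\eta^n\BV$, and $\ve_\eta(b(n,v)) = n$. This
proves (i).

An element $b \ne 1$ of $\bB^\s$ lies in $\sum_i f_i\BU_q^-$, and so, by (B2),
in some $f_i\BU_q^-$. For the orbit $\eta$ of $i$ we get $b \notin \bB^\eta$,
that is, $\ve_\eta(\pi(b)) > 0$. Generation follows by induction on the degree.
\end{proof}

All of the above applies to the pair $(\ul X,\mathrm{id})$, with the same
prime $p$. For that pair $J = 0$. The roles of $\BV$, $g_\eta^{(a)}$ and $\CB$
are played by $\ul\BV = \BK\otimes_{\BA'}{}_{\BA'}\ul\BU_q^-$,
$\ul f_\eta^{(a)}$ and the image $\ul\CB$ of $\ul\bB$.

\begin{prop} % 2.10
There is an isomorphism of $\BK$-algebras $\Phi:\ul\BV \isom \BV$ with
$\Phi(\ul f_\eta) = g_\eta$. On each weight space it multiplies the bilinear
form by an element of $1 + q\BF[[q]]$.
\end{prop}

\begin{proof}
The $\be_\eta$ are linearly independent. So Lemma 2.2 and the formula for
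$r(g_\eta)$ give
\begin{equation*}
(g_\eta x,\ g_{\eta_1}\cdots g_{\eta_n})
= (g_\eta,g_\eta)\sum_{k:\ \eta_k=\eta}
  q^{-(\be_\eta,\ \be_{\eta_1}+\cdots+\be_{\eta_{k-1}})}
  (x,\ g_{\eta_1}\cdots\widehat{g_{\eta_k}}\cdots g_{\eta_n}),
\end{equation*}
where the hat marks an omitted factor. The same recursion holds for the
$\ul f_\eta$ in $\ul\BV$. Hence the Gram matrix of the monomials in the $g_\eta$
of weight $-\sum n_\eta\be_\eta$ is that of the corresponding monomials in the
$\ul f_\eta$, multiplied by
\begin{equation*}
\prod_\eta\bigl((g_\eta,g_\eta)/(\ul f_\eta,\ul f_\eta)\bigr)^{n_\eta}
\in 1 + q\BF[[q]].
\end{equation*}
In both algebras the monomials span, by Lemma 2.9 (ii), and the form is
non-degenerate. So a combination of monomials is zero if and only if it is
orthogonal to all monomials. The two families of monomials thus satisfy the
same linear relations, and the proposition follows.
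\end{proof}

\para{2.11.}
We prove Theorem 2.5. Identify $\ul\BV$ with $\BV$ by $\Phi$. Then
$\ul f_\eta^{(a)} = g_\eta^{(a)}$ by Proposition 2.4. The bases $\CB$ and
$\ul\CB$ are both almost orthonormal for the form of $\BV$, by Proposition
2.10. Both satisfy Lemma 2.9, with the same elements $g_\eta^{(n)}$ and the same
functions $\ve_\eta$. We claim that
\begin{equation*}
\tag{2.11.1}
\CB\cup-\CB = \ul\CB\cup-\ul\CB.
\end{equation*}
The $\BA'$-spans of $\CB$ and $\ul\CB$ are $\BV_q$ and ${}_{\BA'}\ul\BU_q^-$,
so (2.11.1) gives both parts of the theorem.

In weight $0$ both bases consist of $1$. Let $\nu \ne 0$, and assume the claim
for all weights of smaller degree. By Lemma 2.9 (ii), it suffices to show, for
each $\eta$ and each $n \ge 1$, that the two bases have up to sign the same
elements of weight $\nu$ with $\ve_\eta = n$. There are none for large $n$, and
we use descending induction on $n$. Let $Y$ be the set of elements of $\CB$ of
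weight $\nu$ with $\ve_\eta > n$. By the induction hypothesis, it is up to signs
also the corresponding subset of $\ul\CB$.

Let $b$ be an element of one of the two bases, of weight $\nu$, with
$\ve_\eta(b) = n$. Let $v$ be the element of that basis attached to $b$ by
Lemma 2.9 (i). Its degree is smaller, so $v$ or $-v$ belongs to the other
basis. Apply Lemma 2.9 (i) to the other basis and subtract the two expansions
of $g_\eta^{(n)}v$. We obtain $b'$, belonging up to sign to the other basis,
such that $\ve_\eta(b') = n$ and
\begin{equation*}
b - b' = \sum_{y\in Y} c_y\,y, \qquad c_y \in \BA' \text{ bar-invariant}.
\end{equation*}
Each $y \in Y$ belongs up to sign to both bases, and differs from $\pm b$ and
$\pm b'$. Hence $(b-b',y) \in q\BF[[q]]$. The Gram matrix of $Y$ is the
identity modulo $q$, so it is invertible over $\BF[[q]]$, and therefore
$c_y \in q\BF[[q]]$. A bar-invariant Laurent polynomial in $q\BF[[q]]$ is zero.
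Thus $b = b'$, which proves (2.11.1) and the theorem. \qed

\section{The proof of Proposition 2.7}

\para{3.1.}
In this section we work over $\BQ(q)$. Let $\BA_0 = \BQ(q)\cap\BQ[[q]]$, and
let $\CL$ be the $\BA_0$-span of $\bB$. By (B1), an element
$x = \sum c_bb$ of $\CL$ satisfies
\begin{equation*}
\tag{3.1.1}
(x,b) \equiv c_b(0), \qquad (x,x) \equiv \sum_b c_b(0)^2 \mod q\BA_0.
\end{equation*}
Moreover, $(x,x) \in \BA_0$ implies $x \in \CL$. Otherwise
$q^kx \in \CL\setminus q\CL$ for some $k > 0$, and (3.1.1) would make a sum of
squares of rational numbers, not all zero, vanish.

By (B2), $F^1 = \sum_{j\in S}f_j\BU_q^-$ is spanned by $\bB\cap F^1$. In each
weight, the Gram matrix of this set is invertible over $\BA_0$. So for
$v \in \bB^S$ there is a unique $v^\perp \in v + F^1$ orthogonal to $F^1$, and
it has the same weight as $v$. Since $(v,b) \in q\BA_0$ for
$b \in \bB\cap F^1$, we have $v^\perp \in v + q\CL$.

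\begin{lem} % 3.2
Let $x,u \in \BU_S$ be homogeneous with $|x| \ge |u|$. Let $y,z \in \BU_q^-$,
with $z$ orthogonal to $F^1$. Then $(xy,uz) = (x,u)(y,z)$.
\end{lem}

\begin{proof}
If $x' \in \BU_S$ is homogeneous of positive degree, then
$(x'\otimes y',r(z)) = (x'y',z) = 0$ for all $y'$. By non-degeneracy,
$r(z) - 1\otimes z$ is a sum of terms whose first factor has a weight involving
some $\al_i$ with $i \notin S$. These terms contribute nothing to
$(xy,uz) = (x\otimes y, r(u)r(z))$. Hence
$(xy,uz) = (x\otimes y, r(u)(1\otimes z))$. As $|x| \ge |u|$, only the term
$u\otimes 1$ of $r(u)$ can contribute.
\end{proof}

\para{3.3.}
Fix a weight $\nu$. In what follows, $F^n$ and $\bB$ stand for their parts of
weight $\nu$. We argue by descending induction on $n$, assuming that $F^{n+1}$
is spanned by $\bB\cap F^{n+1}$. Consider the pairs $u \in \bB_S$,
$v \in \bB^S$ with $|u| = n$ and $\weit uv = \nu$. The set $\bB^S$ spans
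$\BU_q^-$ modulo $F^1$, and multiplication by $u$ carries $F^1$ into $F^{n+1}$.
So the products $uv$ span $F^n$ modulo $F^{n+1}$, and $uv^\perp \equiv uv$
modulo $F^{n+1}$. By Lemma 3.2, $uv^\perp$ is orthogonal to $F^{n+1}$, and for
two such pairs
\begin{equation*}
\tag{3.3.1}
(uv^\perp, u'v'^\perp) = (u,u')(v^\perp,v'^\perp)
 \in \delta_{u,u'}\delta_{v,v'} + q\BA_0.
\end{equation*}

Write $uv^\perp = \sum c_bb$. By (3.3.1) and 3.1, all $c_b$ lie in $\BA_0$ and
$\sum c_b(0)^2 = 1$. If $b \in F^{n+1}$, then $(uv^\perp,b) = 0$, so
$c_b(0) = 0$ by (3.1.1). If $b \notin F^{n+1}$, then $c_b$ is also the
coefficient of $b$ in $uv$. It is therefore a bar-invariant element of
$\BA\cap\BA_0$, that is, an integer. It follows that exactly one
$b \notin F^{n+1}$ has $c_b \ne 0$, and that $c_b = \pm 1$ for this $b$. Call it
$u\circ v$. Then
\begin{equation*}
uv \equiv \pm\,u\circ v \mod F^{n+1}, \qquad
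uv^\perp \equiv \pm\,u\circ v \mod q\CL.
\end{equation*}
The first congruence gives (2.7.1). It also shows that the elements $u\circ v$,
together with $\bB\cap F^{n+1}$, span $F^n$. So $F^n$ is spanned by
$\bB\cap F^n$, and every element of $\bB\cap(F^n\setminus F^{n+1})$ has the form
$u\circ v$. The second congruence and (3.3.1) show that distinct pairs give
distinct elements. This completes the induction, and the proof of
Proposition 2.7. \qed

\begin{thebibliography}{MSZ2}

\bibitem[B]{B} M. Brou\'e,
On Scott modules and $p$-permutation modules: an approach through the Brauer
morphism, Proc. Amer. Math. Soc. {\bf 93} (1985), 401--408.

\bibitem[FSS]{FSS} J. Fuchs, B. Schellekens and C. Schweigert,
From Dynkin diagram symmetries to fixed point structures,
Comm. Math. Phys. {\bf 180} (1996), 39--97.

\bibitem[K]{K} Y. Kimura,
Remarks on quantum unipotent subgroup and dual canonical basis,
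arXiv:1506.07912.

\bibitem[L1]{L1} G. Lusztig,
Introduction to quantum groups, Progr. Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem[L2]{L2} G. Lusztig,
Piecewise linear parametrization of canonical bases,
Pure Appl. Math. Q. {\bf 7} (2011), 783--796.

\bibitem[MSZ1]{MSZ1} Y. Ma, T. Shoji and Z. Zhou,
Diagram automorphisms and canonical bases for quantized enveloping algebras,
arXiv:2108.06673.

\bibitem[MSZ2]{MSZ2} Y. Ma, T. Shoji and Z. Zhou,
Diagram automorphisms and canonical bases for quantum affine algebras, II,
arXiv:2202.00844.

\bibitem[NS]{NS} S. Naito and D. Sagaki,
Crystal bases and diagram automorphisms,
Adv. Stud. Pure Math. {\bf 40} (2004), 321--341.

\bibitem[SZ1]{SZ1} T. Shoji and Z. Zhou,
Diagram automorphisms and quantum groups, arXiv:1810.04378.

\bibitem[SZ2]{SZ2} T. Shoji and Z. Zhou,
Diagram automorphisms and canonical bases for quantum affine algebras,
arXiv:1910.05532.

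\bibitem[TV]{TV} D. Treumann and A. Venkatesh,
Functoriality, Smith theory, and the Brauer homomorphism,
Ann. of Math. {\bf 183} (2016), 177--228.

\end{thebibliography}

\end{document}
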